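\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\length}{\ell}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\hght}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{Semicontinuity of the Lech--Mumford constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

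\begin{abstract}
The Lech--Mumford constant of a Noetherian local ring is the best constant in Lech's inequality between multiplicity and colength. We prove that it is upper semicontinuous in families, in every characteristic and with no hypothesis on the singularities. We also prove the corresponding statement on the spectrum of an excellent ring.

Both results come from a uniform approximation theorem: in embedding dimension $s$, the ideals of colength at most $N$ compute the constant up to a relative error of $4s^2N^{-1/s}$. We further show that Mumford's local semistability does not localize, which answers a question of Ma and Smirnov, and that the constant can be transcendental.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

A theorem of Lech \cite{Lech} bounds the multiplicity of an ideal linearly in terms of its colength.

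\begin{theorem}[Lech]\label{thm.Lech}
If $(R,\m)$ is a $d$-dimensional Noetherian local ring, then $\eh(I)\leq d!\eh(\m)\length(R/I)$ for all $\m$-primary ideals $I$.
\end{theorem}

Geometric invariant theory led Mumford \cite[Section 3]{Mumford} to the best constant in this inequality. His \emph{flat multiplicities} are
\[
\eh_0(R)=\sup_{\sqrt I=\m}\rho(I),\quad\text{where }\rho(I)=\frac{\eh(I)}{d!\,\length(R/I)},
\]
and $\eh_k(R)=\eh_0(R[[t_1,\dots,t_k]])$. They satisfy $\eh_0(R)\geq\eh_1(R)\geq\cdots\geq1$, and we write $\eh_\infty(R)$ for the limit. Mumford showed that the local ring at a closed point of an asymptotically Chow semistable variety is \emph{semistable}, meaning that $\eh_1=1$.

The theory was recently developed by Ma and Smirnov \cite{MS}. They call $\eh_0(R)$ the \emph{Lech--Mumford constant}, call $R$ \emph{lim-stable} if $\eh_\infty(R)=1$, and relate these notions to log canonical singularities. Some basic properties of the invariant have remained unknown.

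\begin{question}\label{question}\leavevmode
\begin{enumerate}
\item[(a)] Are the flat multiplicities upper semicontinuous?
\item[(b)] Is a localization of a semistable local ring semistable?
\item[(c)] Is the Lech--Mumford constant always rational?
\end{enumerate}
\end{question}

Here a real-valued function $f$ is upper semicontinuous if all the sets $\{f\geq a\}$ are closed. Toward (a), Ma and Smirnov prove a weak form of semicontinuity, along with results on Gr\"obner degeneration and on localization. The difficulty in (a) is that the supremum involves ideals of all colengths. In a family, the ideals of one fixed colength with $\rho(I)\geq a$ live over a closed subset of the base. A priori, the union of these countably many subsets could be dense even though the generic value is smaller than $a$. Our main result rules this out.

\begin{theoremA}[Theorems \ref{thm.family} and \ref{thm.spec}]\leavevmode
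\begin{enumerate}
\item Let $A$ be a Noetherian ring, $S$ a finitely generated $A$-algebra, and $J\subseteq S$ an ideal with $S/J=A$. For $\p\in\Spec A$ let $S_{\bar\p}$ be the localization of $S\otimes_A\overline{\kappa(\p)}$ at the maximal ideal generated by $J$. If all $S_{\bar\p}$ have the same dimension $d\geq1$, then $\p\mapsto\eh_k(S_{\bar\p})$ is upper semicontinuous for $0\leq k\leq\infty$.
\item Let $R$ be an excellent, locally equidimensional ring and let $n>\dim R$ be an integer. Then $\p\mapsto\eh_{n-\hght\p}(R_\p)$ and $\p\mapsto\eh_\infty(R_\p)$ are upper semicontinuous on $\Spec R$.
\end{enumerate}
\end{theoremA}

In particular, the values taken in a family satisfy the ascending chain condition. For a singularity defined over $\mathbb Q$, the flat multiplicities of the geometric reductions modulo $p$ converge, as $p\to\infty$, to those over $\overline{\mathbb Q}$. Part (2) is the analogue of Bennett's theorem on Hilbert--Samuel functions \cite{Bennett}, with the same shift by the height.

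The proof builds on an idea of Huneke, Ma, Quy and Smirnov \cite[Sections 3 and 4]{HMQS}. They showed that the socle of $R/I$ is negligible compared with $\length(R/I)$ once the colength is large, whatever the shape of $I$. When $I$ is integrally closed, it follows that $\length(R/(I,z))$ is also negligible for a general element $z$ of a fixed $\m$-primary ideal. They applied this to the Jacobian ideal of an isolated singularity of characteristic $p$ with perfect residue field, and obtained $\rho(I)\leq1+\varepsilon$ for all ideals of large colength. They also showed that this conclusion fails for non-isolated singularities, so in general such ideals cannot be discarded.

We use the smallness of $\length(R/(I,z))$ to shrink these ideals. The ideal $\sum_kz^k(I:z^{2k})$ has roughly half the colength of $I$ and at least half its multiplicity, and the errors made in repeating this step are summable. Write
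\[
\eh_0^{\leq N}(R)=\max\{\rho(I)\mid \sqrt I=\m,\ \length(R/I)\leq N\};
\]
the set on the right is finite by Theorem~\ref{thm.Lech}. We obtain the following technical result, on which Theorem A rests.

\begin{theoremB}[Theorem \ref{thm.approx}]
Let $(R,\m)$ be a Noetherian local ring of positive dimension, and suppose that some $\m$-primary ideal of colength $r$ is generated by $s$ elements. Then for all $N\geq1$,
\[
\Bigl(1-4s^2(r/N)^{1/s}\Bigr)\eh_0(R)\leq\eh_0^{\leq N}(R)\leq\eh_0(R).
\]
\end{theoremB}

Taking the maximal ideal gives a relative error that depends only on the embedding dimension. Taking a parameter ideal gives the rate $N^{-1/d}$, which is optimal for $d\geq2$ (Remark~\ref{rem.sharp}). The general plan of deducing semicontinuity from uniform approximation has been used for the Hilbert--Kunz multiplicity \cite{Smirnov} and for the normalized volume \cite{BlumLiu}.

Question~\ref{question}(b) is raised in the introduction of \cite{MS}, a paper which also proves that lim-stability does localize. As for (c), the constant is rational whenever the supremum is attained, and Chen and Liu \cite[Theorem 1.13]{ChenLiu} give sufficient conditions for this. We answer both questions in the negative.

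\begin{theoremC}[Theorems \ref{thm.localize} and \ref{thm.transcendental}]
In every characteristic there exist:
\begin{enumerate}
\item a semistable normal toric singularity of dimension three with a localization that is not semistable;
\item a normal Gorenstein local domain of dimension four, essentially of finite type over an algebraically closed field, whose Lech--Mumford constant is transcendental.
\end{enumerate}
\end{theoremC}

The first example shows that the shift in Theorem A(2) cannot be omitted. The second shows that the error in Theorem B need not vanish for any $N$, even for a normal ring with $\eh_0(R)>1$. Theorem A says that the loci $\{\eh_1<1+\varepsilon\}$ in a family are open. We do not determine whether their intersection, the semistable locus, is open.

\subsection{Multiplicities and change of rings}
Local rings are Noetherian throughout. For an $\m$-primary ideal $I$ in a local ring of dimension $d$, the multiplicity is $\eh(I)=\lim_n d!\,\length(R/I^n)/n^d$. The integral closure $\overline I$ has the same multiplicity, so $\rho(\overline I)\geq\rho(I)$. We refer to \cite{Matsumura,SH} for standard facts.

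We call a local homomorphism $(B,\m_B)\to(C,\m_C)$ \emph{weakly unramified} if it is flat and $\m_BC=\m_C$. Extension along such a map preserves colengths and multiplicities. If $\m_BC=\m_C$, then by the local flatness criterion the map is flat exactly when $B$ and $C$ have the same Hilbert--Samuel function. Completion does not change $\eh_0$, so $\eh_k(R)$ may be computed in $R[t_1,\dots,t_k]_{(\m,t_1,\dots,t_k)}$.

The next lemma is the usual flat limit construction. Inequalities of this type are not new, see \cite{MS}.

\begin{lemma}\label{lem.specialize}
Let $(S,\n)$ be a local ring, $\mathfrak P$ a prime with $\dim S/\mathfrak P=1$, and $y\in\n\setminus\mathfrak P$. Put $S'=S/yS$ and $g=\length(S/(\mathfrak P,y))$, and assume $\dim S'=\dim S_{\mathfrak P}$. For a $\mathfrak PS_{\mathfrak P}$-primary ideal $I$, the ideal $I'=(I\cap S)S'$ satisfies
\[
\length(S'/I')=g\,\length(S_{\mathfrak P}/I)\quad\text{and}\quad\eh(I')\geq g\eh(I).
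\]
In particular, $\eh_0(S_{\mathfrak P})\leq\eh_0(S')$.
\end{lemma}
\begin{proof}
The ring $S/(I\cap S)$ is Cohen--Macaulay of dimension one, with parameter $y$ and unique minimal prime $\mathfrak P$. The equality is therefore the associativity formula. For the inequality, apply the equality to $I^n$ and use $(I')^n\subseteq(I^n)'$.
\end{proof}

Let $R(u)=R[u]_{\m R[u]}$, a weakly unramified extension of $R$. The lemma applies to $S=R[u]_{(\m,u)}$, $\mathfrak P=\m S$ and $y=u$, with $g=1$. Doing the same after adjoining variables to $R$, we get
\begin{equation}\label{eq.infinite}
\eh_0^{\leq N}(R(u))=\eh_0^{\leq N}(R)\quad\text{and}\quad\eh_k(R(u))=\eh_k(R).
\end{equation}

\section{Socle, hyperplane sections, and colength}

In this section we prove Corollary~\ref{cor.section}, a quantitative form of the comparison in \cite[Sections 3 and 4]{HMQS}. We need a power saving because the estimate will be used an unbounded number of times, and we need explicit constants because the ring will vary. The first lemma follows the slicing argument of \cite[Section 3]{HMQS}. For earlier bounds of this kind on numbers of generators, see \cite{Berman}.

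A \emph{staircase} is a finite subset of $\mathbb N^s$ that is closed under decreasing coordinates.

\begin{lemma}\label{lem.staircase}
A nonempty staircase $D\subseteq\mathbb N^s$ has at most $s|D|^{1-1/s}$ elements that are maximal for the coordinatewise order.
\end{lemma}
\begin{proof}
This is clear for $s=1$. Let $s\geq2$, put $k=\lfloor|D|^{1/s}\rfloor$, and consider the decreasing sequence of staircases $D_i=\{\alpha\in\mathbb N^{s-1}\mid(\alpha,i)\in D\}$. The maximal elements of $D$ with last coordinate at least $k$ project injectively to $D_k$, and
\[
|D_k|\leq|D|/(k+1)\leq|D|^{1-1/s}.
\]
A maximal element with last coordinate $i<k$ gives a maximal element of $D_i$. By induction and H\"older's inequality, the number of these is at most
\[
(s-1)\sum_{i<k,\ D_i\neq\emptyset}|D_i|^{1-\frac1{s-1}}\leq(s-1)k^{\frac1{s-1}}|D|^{1-\frac1{s-1}}\leq(s-1)|D|^{1-\frac1s}.
\]
Adding the two bounds proves the lemma.
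\end{proof}

\begin{theorem}\label{thm.socle}
Let $(R,\m)$ be a local ring and $Q=(x_1,\dots,x_s)$ an $\m$-primary ideal of colength $r$, where $s\geq1$. Then every $\m$-primary ideal $I$ satisfies
\[
\length((I:Q)/I)\leq s\,r^{1/s}\length(R/I)^{1-1/s}.
\]
\end{theorem}
\begin{proof}
Let $M=R/I$, and let $\prec$ be the degree lexicographic order on $\mathbb N^s$. The submodules $\sum_{\beta\succeq\alpha}x^\beta M$ form a finite filtration of $M$ with factors
\[
G_\alpha=\sum_{\beta\succeq\alpha}x^\beta M\Big/\sum_{\beta\succ\alpha}x^\beta M.
\]
Put $g(\alpha)=\length(G_\alpha)$ and let $\epsilon_1,\dots,\epsilon_s$ be the unit vectors. Multiplication by $x_i$ induces a surjection $G_\alpha\to G_{\alpha+\epsilon_i}$, and $g(0)=\length(M/QM)\leq r$. Hence the sets $D^{(j)}=\{\alpha\mid g(\alpha)\geq j\}$, for $1\leq j\leq r$, are staircases whose sizes add up to $\length(M)$.

Give $0:_MQ$ the induced filtration. Its factor in position $\alpha$ lies in the kernel of each map $G_\alpha\to G_{\alpha+\epsilon_i}$, so it has length at most $g(\alpha)-\max_ig(\alpha+\epsilon_i)$. This is the number of $j$ for which $\alpha$ is a maximal element of $D^{(j)}$. By Lemma~\ref{lem.staircase} and H\"older's inequality,
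\[
\length(0:_MQ)\leq\sum_{D^{(j)}\neq\emptyset}s|D^{(j)}|^{1-1/s}\leq s\,r^{1/s}\length(M)^{1-1/s}.\qedhere
\]
\end{proof}

We now replace $Q$ by a single element, using valuations as in \cite[Section 4]{HMQS}.

\begin{corollary}\label{cor.section}
In the setting of Theorem~\ref{thm.socle}, assume that $\dim R\geq1$, that $R/\m$ is infinite, and that $I$ is integrally closed. Then there is $z\in Q$ with
\[
\length(R/(I,z))\leq s\,r^{1/s}\length(R/I)^{1-1/s}.
\]
\end{corollary}
\begin{proof}
Let $v_1,\dots,v_n$ be the Rees valuations of $I$, so that $f\in I$ if and only if $v_i(f)\geq v_i(I)$ for all $i$ \cite[Chapter 10]{SH}. Each set $\{f\in Q\mid v_i(f)>v_i(Q)\}$ is a proper submodule of $Q$, and so has proper image in $Q/\m Q$. As $R/\m$ is infinite, some $z\in Q$ has $v_i(z)=v_i(Q)$ for all $i$. Then $I:z=I:Q$. The kernel and the cokernel of $z$ on $R/I$ have the same length, so Theorem~\ref{thm.socle} applies.
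\end{proof}

\section{Proof of Theorem B}

Fix an element $z\in\m$. For an $\m$-primary ideal $I$ define
\[
I^\flat=\sum_{k\geq0}z^k(I:z^{2k})\supseteq I.
\]
If $R$ contains its residue field, then passing from $R/I$ to $R/I^\flat$ replaces each Jordan block of $z$ of size $\lambda$ by one of size $\lceil\lambda/2\rceil$. The submodule $I^\flat/I$ is a step of the monodromy filtration of the nilpotent operator $z$ \cite[1.6]{Deligne}. What matters here is that the construction is compatible with products of ideals.

\begin{lemma}\label{lem.halve}
The ideal $I^\flat$ is $\m$-primary, and
\begin{enumerate}
\item $\length(R/I)\leq2\length(R/I^\flat)\leq\length(R/I)+\length(R/(I,z))$;
\item $\eh(I)\leq2\eh(I^\flat)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=R/I$, $W=0:_Mz$, and $H=I^\flat/I=\sum_kz^k(0:_Mz^{2k})$. For every submodule $M'\subseteq M$, the kernel of the surjection $z\colon z^jM'\to z^{j+1}M'$ is $z^jM'\cap W$. Therefore
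\[
\length(M')=\sum_{j\geq0}\length(z^jM'\cap W).
\]
In particular, the nonincreasing sequence $b_j=\length(z^jM\cap W)$ has sum $\length(M)$, and $b_0=\length(M/zM)$. We claim that
\[
z^jH\cap W=z^{2j+1}M\cap W.
\]
Indeed, $z^{j+k}(0:_Mz^{2k})$ is zero if $k\leq j$ and lies in $z^{2j+1}M$ if $k>j$. Conversely, if $z^{2j+1}w\in W$, then $z^{2j+2}w=0$. Thus $z^{j+1}w\in H$ and $z^{2j+1}w\in z^jH$.

It follows that $\length(H)=b_1+b_3+\cdots$, and hence $\length(R/I^\flat)=b_0+b_2+\cdots$. Since the $b_j$ are nonincreasing, (1) follows. In particular $I^\flat\neq R$.

For any two $\m$-primary ideals $I$ and $J$ we have
\[
z^k(I:z^{2k})\cdot z^l(J:z^{2l})\subseteq z^{k+l}(IJ:z^{2(k+l)}).
\]
Thus $(I^\flat)^n\subseteq(I^n)^\flat$. Applying (1) to $I^n$ gives $2\length(R/(I^\flat)^n)\geq\length(R/I^n)$ for all $n$, which proves (2).
\end{proof}

\begin{theorem}\label{thm.approx}
Let $(R,\m)$ be a local ring of positive dimension with an $\m$-primary ideal of colength $r$ generated by $s$ elements. Let $N\geq1$ and $\eta=4s^2(r/N)^{1/s}$. Then $\eh_0^{\leq N}(R)\geq(1-\eta)\eh_0(R)$.
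\end{theorem}
\begin{proof}
We may assume that $\eta<1$ and, by \eqref{eq.infinite}, that $R/\m$ is infinite. Given an $\m$-primary ideal $I$, we construct integrally closed $\m$-primary ideals $I_0=\overline I,I_1,\dots$ of colengths $l_0,l_1,\dots$.

Suppose $l_i>N$, and put
\[
\delta_i=s(r/l_i)^{1/s}<\frac{\eta}{4s}<\frac14.
\]
By Corollary~\ref{cor.section} there is $z\in\m$, depending on $i$, with $\length(R/(I_i,z))\leq\delta_il_i$. Form $I_i^\flat$ with this element and let $I_{i+1}$ be its integral closure. Lemma~\ref{lem.halve} gives
\[
l_{i+1}\leq\frac{1+\delta_i}2\,l_i\leq\frac34\,l_i
\quad\text{and}\quad
\rho(I_{i+1})\geq\frac{\rho(I_i)}{1+\delta_i}\geq(1-\delta_i)\rho(I_i).
\]
So the construction stops at an index $n$ with $l_n\leq N$.

For $i+1<n$ we have $\delta_i\leq(3/4)^{1/s}\delta_{i+1}\leq(1-\frac1{4s})\delta_{i+1}$. Summing a geometric series backwards from the last term, we find $\sum_{i<n}\delta_i\leq4s\cdot\frac\eta{4s}=\eta$. Hence
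\[
\eh_0^{\leq N}(R)\geq\rho(I_n)\geq\rho(I_0)\prod_{i<n}(1-\delta_i)\geq(1-\eta)\rho(I).
\]
Taking the supremum over $I$ proves the theorem.
\end{proof}

\begin{remark}\label{rem.sharp}
Let $R$ be regular of characteristic $p>0$ and dimension $d\geq2$, so that $\eh_0(R)=1$. Hanes's inequality \cite[Theorem 2.4]{Hanes} says in this case that
\[
\rho(I)\leq\bigl(1-\mu(I)^{-1/(d-1)}\bigr)^{d-1},
\]
where $\mu(I)$ is the minimal number of generators. If $\length(R/I)\leq N$, then $\length(R/\m I)\leq1+dN$, and Theorem~\ref{thm.socle} applied to $\m I$ gives $\mu(I)\leq d(1+dN)^{1-1/d}$. Thus $\eh_0^{\leq N}(R)\leq1-cN^{-1/d}$ for some $c>0$ depending only on $d$. The exponent in Theorem B therefore cannot be improved.
\end{remark}

\section{Proof of Theorem A}

We begin with families. For ideals of bounded colength, semicontinuity is a standard consequence of the properness of Hilbert schemes.

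\begin{lemma}\label{lem.bounded}
In the setting of Theorem A(1), the function $\p\mapsto\eh_0^{\leq N}(S_{\bar\p})$ is upper semicontinuous for each $N$.
\end{lemma}
\begin{proof}
For $1\leq l\leq N$, let $H_l$ be the Hilbert scheme of quotient algebras of $S/J^l$ that are locally free of rank $l$. It is closed in a Grassmannian of the finite $A$-module $S/J^l$, and so is proper over $A$. An ideal of colength $l$ in a local ring contains the $l$-th power of the maximal ideal. Thus the $\overline{\kappa(\p)}$-points of $H_l$ are the ideals of colength $l$ in $S_{\bar\p}$. For $x\in H_l$, let $E(x)$ be the multiplicity of the corresponding ideal $I_x\subseteq S\otimes_A\kappa(x)$. Extension of the field does not change this number.

Let $\Spec B$ be an integral, locally closed, affine subscheme of $H_l$, and let $\mathcal I\subseteq S_B=S\otimes_AB$ be the universal ideal. The $B$-modules $S_B/\mathcal I^n$ are finite, and the dimensions of their fibres are the colengths of the ideals $I_x^n$. Since $d$ is constant, $E$ does not decrease under specialization. By generic freeness for $\gr_{\mathcal I}S_B$, all $S_B/\mathcal I^n$ become projective after inverting one nonzero element of $B$. So $E$ is constant on a dense open subset of $\Spec B$.

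These two properties show that $E$ is upper semicontinuous on $H_l$. The locus $\{\eh_0^{\leq N}\geq a\}$ is the union over $l\leq N$ of the images of the closed sets $\{E\geq a\,d!\,l\}\subseteq H_l$. It is therefore closed.
\end{proof}

\begin{theorem}\label{thm.family}
In the setting of Theorem A(1), the function $\p\mapsto\eh_k(S_{\bar\p})$ is upper semicontinuous for $0\leq k\leq\infty$.
\end{theorem}
\begin{proof}
An infimum of upper semicontinuous functions is upper semicontinuous, so we may assume $k<\infty$. Replacing $S$ by $S[t_1,\dots,t_k]$ and $J$ by $(J,t_1,\dots,t_k)$, we may assume $k=0$.

If $J$ is generated by $s$ elements, then so is the maximal ideal of every $S_{\bar\p}$. Put $\eta_N=4s^2N^{-1/s}$. By Theorem~\ref{thm.approx},
\[
\{\p\mid\eh_0(S_{\bar\p})\geq a\}=\bigcap_{N:\ \eta_N<1}\{\p\mid\eh_0^{\leq N}(S_{\bar\p})\geq(1-\eta_N)a\}.
\]
The right-hand side is closed by Lemma~\ref{lem.bounded}.
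\end{proof}

The local rings of an excellent ring need not be the fibres of a family, so for part (2) we use a limit of rings in place of the Hilbert scheme. The limit will be formally smooth over the local ring at the generic point, and we first study such extensions.

\begin{proposition}\label{prop.smooth}
Let $(R,\m,K)\to(S,\n,L)$ be a flat local homomorphism whose closed fibre is geometrically regular over $K$ of dimension $h$. Then $\eh_k(S)=\eh_{k+h}(R)$ for all $k\geq1$.
\end{proposition}
\begin{proof}
Lifting a regular system of parameters of the closed fibre gives a weakly unramified map $R[Y_1,\dots,Y_h]_{(\m,Y)}\to S$. This proves $\eh_k(S)\geq\eh_{k+h}(R)$. It also shows that $R$ and $h$ determine the Hilbert--Samuel function of $S$. For the other inequality we start with polynomial rings.

\begin{claim}\label{clm.polynomial}
Let $P$ be a localization of a polynomial ring in finitely many variables over $R$ at a prime lying over $\m$, and let $n=\dim P/\m P$. Then $\eh_0(P)\leq\eh_n(R)$.
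\end{claim}
\begin{proof}[Proof of Claim]
Some of the variables give a transcendence basis of the residue field of $P$ over $K$. By \eqref{eq.infinite} we may absorb them into $R$. Then $P=R[t_1,\dots,t_n]_{\mathfrak Q}$ for a maximal ideal $\mathfrak Q$ whose residue field has finite degree $g$ over $K$.

For a $\mathfrak Q$-primary ideal $I\subseteq R[t]$, let $\init(I)$ be the ideal of top degree forms of its elements. Then
\[
\length_R(R[t]/\init(I))=\length_R(R[t]/I)=g\,\length(P/IP).
\]
As $\init(I)$ is homogeneous, it is $(\m,t)$-primary. The inclusions $\init(I)^j\subseteq\init(I^j)$ give $\eh(\init(I))\geq g\eh(IP)$. Thus $\rho(\init(I))\geq\rho(IP)$.
\end{proof}

Suppose next that $S$ is essentially of finite type over $R$, and hence essentially smooth. By the local structure of smooth and \'etale maps, $S=P/fP$, where $P$ is as in the claim with $n=h+1$ and $f$ is monic in one of the variables. Smoothness gives a section of $\widehat P\to\widehat S$. As $f$ is a nonzerodivisor, $\widehat P\cong\widehat S[[t]]$. Applying the claim after adjoining $k-1$ variables to $P$, we obtain $\eh_k(S)=\eh_{k-1}(P)\leq\eh_{k+h}(R)$.

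We reduce the general case to this one by a structure argument of the kind found in \cite{NP}. For a field extension $L'/K$, let $\Upsilon_{L'}=H_1(\mathbb L_{L'/K})$ be its module of imperfection. We use the following facts \cite[Chapter 0, \S\S19--22]{EGAIV}.
\begin{itemize}
\item The modules $\Upsilon$ commute with directed unions of fields, and $\Upsilon_{L'}\otimes_{L'}L''\to\Upsilon_{L''}$ is injective for $L'\subseteq L''$.
\item For a local $K$-algebra $(F,\n_F,L')$, the extension $F/\n_F^2$ of $L'$ is classified by a natural linear map $\delta_F\colon\Upsilon_{L'}\to\n_F/\n_F^2$. The ring $F$ is geometrically regular if and only if it is regular and $\delta_F$ is injective.
\item A flat local homomorphism with geometrically regular closed fibre is formally smooth for the adic topologies.
\end{itemize}

Thus $\dim_L\Upsilon_L\leq h$. So there is a finitely generated subextension $L_0$ of $L/K$ such that $\Upsilon_{L_0}\otimes_{L_0}L'=\Upsilon_{L'}$ whenever $L_0\subseteq L'\subseteq L$. Realize $L_0$ as the residue field of a ring $P$ as in the claim, with closed fibre $F$ of dimension $n\geq h$. Divide $P$ by $n-h$ elements of its maximal ideal whose classes in $\n_F/\n_F^2$ are linearly independent modulo the image of $\delta_F$. The quotient $S_0$ is flat over $R$, and its closed fibre is geometrically regular of dimension $h$. By the naturality of $\delta$, the same is true of every weakly unramified extension of $S_0$ whose residue field lies between $L_0$ and $L$.

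Construct such an extension $S_\infty$ with residue field $L$ in the usual way \cite[Chapter 0, 10.3.1]{EGAIII}. That is, well-order a set of generators of $L$, and at each step either pass from a ring $C$ to $C(u)$ or adjoin a root of a monic lift of a minimal polynomial. Each step involves only finitely many earlier steps. Hence $S_\infty$ is a direct limit of weakly unramified extensions $S_\lambda$ of $S_0$ that are essentially of finite type.

All these rings have the same Hilbert--Samuel function, so the maps $S_\lambda\to S_\infty$ are weakly unramified. Every ideal of $S_\infty[t_1,\dots,t_k]$ is extended from some $S_\lambda[t_1,\dots,t_k]$. Therefore
\[
\eh_k(S_\infty)=\sup_\lambda\eh_k(S_\lambda)\leq\eh_{k+h}(R).
\]

It remains to see that $\widehat S_\infty\cong\widehat S$. The maps $\delta$ of the two closed fibres are injections of $\Upsilon_L$ into $h$-dimensional spaces. So the two fibres are isomorphic $K$-algebras modulo the squares of their maximal ideals. By formal smoothness this isomorphism lifts to a map $\widehat S_\infty\to\widehat S$ of $R$-algebras. The lift is surjective on residue fields and on cotangent spaces, and hence surjective. It is injective because the Hilbert--Samuel functions agree.
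\end{proof}

\begin{remark}
By the case $h=0$, the geometric fibres in Theorem A(1) may be replaced by the ordinary fibres when $k\geq1$ and $A$ contains $\mathbb Q$.
\end{remark}

Let $(R_i,\m_i)$ be a family of local rings with the same Hilbert--Samuel function, and let $\mathcal U$ be an ultrafilter on the index set. Their \emph{cataproduct} is a complete Noetherian local ring $(S,\n)$ such that $S/\n^M$ is the ultraproduct $\prod_{\mathcal U}R_i/\m_i^M$ for every $M$ \cite[Chapter 8]{Schoutens}. It has the same Hilbert--Samuel function as the $R_i$, and hence the same dimension.

\begin{lemma}\label{lem.limit}
If $k\geq1$ and $\eh_k(R_i)\geq a$ for all $i$, then $\eh_k(S)\geq a$.
\end{lemma}
\begin{proof}
The cataproduct of the rings $R_i[[t]]$ is $S[[t]]$. So it suffices to prove the statement for $k=0$ and rings of dimension $d\geq1$. Let $s$ be the common embedding dimension, and take $N$ with $\eta_N=4s^2N^{-1/s}<1$.

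Theorem~\ref{thm.approx} provides ideals $I_i\subseteq R_i$ of colength at most $N$ with $\rho(I_i)\geq(1-\eta_N)a$. By Theorem~\ref{thm.Lech} the pair $(\length(R_i/I_i),\eh(I_i))$ takes finitely many values, so it equals a fixed pair $(l,e)$ for $\mathcal U$-almost all $i$. Since $\m_i^N\subseteq I_i$, the $I_i$ define an ideal $I\subseteq S$ of colength $l$. We show that $\eh(I)\geq e$.

Some power $I^b$ has a reduction generated by $d$ elements $f_1,\dots,f_d$. Fix $n\geq1$, choose $M\geq N$ with $\n^M\subseteq(f_1^n,\dots,f_d^n)$, and choose elements $f_{ji}\in I_i^b$ representing $f_j$ modulo $\n^{M+1}$. By Nakayama's lemma, for almost all $i$ the ideal $Q_i=(f_{1i}^n,\dots,f_{di}^n)$ contains $\m_i^M$. It is then a parameter ideal contained in $I_i^{bn}$. So, for almost all $i$,
\[
(bn)^de\leq\eh(Q_i)\leq\length(R_i/Q_i)=\length(S/(f_1^n,\dots,f_d^n)).
\]
By Lech's limit formula \cite[Theorem 11.2.10]{SH}, the right-hand side divided by $n^d$ tends to $\eh(f_1,\dots,f_d)=b^d\eh(I)$. Thus $\eh(I)\geq e$, and $\eh_0(S)\geq(1-\eta_N)a$. Now let $N\to\infty$.
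\end{proof}

\begin{theorem}\label{thm.spec}
Let $R$ be excellent and locally equidimensional, and let $n>\dim R$ be an integer. Then $\Phi_n(\p)=\eh_{n-\hght\p}(R_\p)$ and $\p\mapsto\eh_\infty(R_\p)$ are upper semicontinuous on $\Spec R$.
\end{theorem}
\begin{proof}
The second function is $\inf_n\Phi_n$, so it is enough to show that $W=\{\Phi_n\geq a\}$ is closed.

First, $W$ is stable under specialization. It suffices to consider primes $\p\subset\q$ with $\hght\q/\p=1$, in which case $\hght\q=\hght\p+1$. Put $k=n-\hght\q$ and choose $y\in\q\setminus\p$. Apply Lemma~\ref{lem.specialize} to the ring $R[t_0,\dots,t_k]_{(\q,t_0,\dots,t_k)}$, the prime $(\p,t_0,\dots,t_k)$, and the element $t_0-y$. This gives $\Phi_n(\p)\leq\Phi_n(\q)$.

It remains to show that $\p\in W$ whenever $W\cap V(\p)$ is dense in $V(\p)$. After inverting an element outside $\p$, we may assume that $D=R/\p$ is regular and that $\gr_\p R$ is flat over $D$. Choose $h$ such that
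\[
Z=\{\q\in W\cap V(\p)\mid\dim D_\q=h\}
\]
is dense in $V(\p)$. By normal flatness \cite{Bennett}, every $R_\q$ with $\q\in Z$ has the Hilbert--Samuel function of $B=R_\p[Y_1,\dots,Y_h]_{(\p,Y)}$. Choose an ultrafilter $\mathcal U$ on $Z$ containing all its nonempty open subsets, and let $(S,\n)$ be the cataproduct of the $R_\q$. For $k=n-\hght\p-h\geq1$, Lemma~\ref{lem.limit} gives $\eh_k(S)\geq a$.

An element outside $\p$ is a unit in almost all $R_\q$, so the diagonal map induces a local homomorphism $R_\p\to S$. Lifts of regular systems of parameters of the rings $D_\q$ extend it to a map $B\to S$ with $\m_BS=\n$. This map is flat because the Hilbert--Samuel functions agree. Hence $R_\p\to S$ is flat, and its closed fibre $F$ is regular of dimension $h$.

We check that $F$ is geometrically regular over $K=\kappa(\p)$. Let $K'/K$ be finite and purely inseparable, and let $D'\subseteq K'$ be a finite $D$-algebra with fraction field $K'$. By excellence, $D'$ becomes regular after inverting a nonzero element of $D$. So $D'_\q$ is a regular local ring of dimension $h$ for almost all $\q$. The ring $F'=F\otimes_KK'=F\otimes_DD'$ is local of dimension $h$, and since $D'$ is finitely presented over $D$,
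\[
F'/\n^2F'=\prod\nolimits_{\mathcal U}D'_\q/\q^2D'_\q.
\]
The maximal ideal of this ring is generated by $h$ elements. By Nakayama's lemma the same holds for $F'$, so $F'$ is regular.

Proposition~\ref{prop.smooth} now gives $\Phi_n(\p)=\eh_{k+h}(R_\p)=\eh_k(S)\geq a$.
\end{proof}

\section{Proof of Theorem C}

Both examples come from the second flat multiplicity of a two-dimensional cone. Let $K$ be a field, and let $B$ be a finitely generated $\mathbb N$-graded $K$-algebra of dimension two with $B_0=K$ and Hilbert function $h$. By $\eh_k(B)$ we mean the invariant of its local ring at the vertex. We will use the following rings, both generated in degree one and of multiplicity $m$:
\begin{itemize}
\item the Veronese ring $V_m=K[x,y]^{(m)}$, for which $h(j)=mj+1$;
\item for $m\geq4$, the cone over an $m$-gon,
\[
E_m=K[x_i\mid i\in\mathbb Z/m]/(x_ix_j\mid j\neq i,i\pm1),
\]
for which $h(0)=1$ and $h(j)=mj$ when $j\geq1$.
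\end{itemize}
The semistability of such cones of multiplicity at most six is studied in \cite{Mumford,MS}, and we use the same reduction to monomial ideals.

A \emph{profile} is a nonzero convex function $\phi\colon[0,\infty)\to[0,\infty)$ that decays at least exponentially. A profile is nonincreasing. With $m$ fixed, put
\[
\rho_B(\phi)=\frac{m\int_0^\infty\tau\phi(\tau)^2\,d\tau}{\sum_{j\geq0}h(j)\phi(j)^2}.
\]

\begin{lemma}\label{lem.lower}
If $h(j)\geq mj$ for all $j$, then $\eh_2(B)\geq\rho_B(\phi)$ for every profile $\phi$.
\end{lemma}
\begin{proof}
For large $n$, the ideal $I_n=\bigoplus_jB_j\otimes_K(t_1,t_2)^{\lfloor n\phi(j)\rfloor}$ of $B[t_1,t_2]$ is primary to the homogeneous maximal ideal. Its colength is at most
\[
\frac12\sum_jh(j)\bigl(n^2\phi(j)^2+n\phi(j)\bigr).
\]
By convexity, an element of $I_n^b$ of degree $j$ in $B$ has order at least $b(n\phi(j/b)-1)$ in $t_1,t_2$. Writing $c_+=\max(c,0)$, we see that the colength of $I_n^b$ is at least $\frac12\sum_jmj\,b^2(n\phi(j/b)-1)_+^2$. Divide by $b^4$ and let $b\to\infty$ to get
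\[
\frac{\eh(I_n)}{4!}\geq\frac m2\int_0^\infty\tau(n\phi(\tau)-1)_+^2\,d\tau.
\]
Hence $\liminf_n\rho(I_n)\geq\rho_B(\phi)$.
\end{proof}

\begin{proposition}\label{prop.profile}
If $B=V_m$ or $B=E_m$, then $\eh_2(B)=\sup_\phi\rho_B(\phi)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem.lower} it is enough to bound $\rho(I)$ for an ideal $I\subseteq B[t_1,t_2]$ primary to the homogeneous maximal ideal. The initial ideal for a term order has the same colength, and $\init(I)^n\subseteq\init(I^n)$. We may therefore assume that $I$ is a monomial ideal.

Let $B=V_m$. Its monomials are the lattice points of the cone
\[
\sigma=\{(\tau,v)\mid0\leq v\leq m\tau\}.
\]
Let $\Gamma\subseteq\sigma\times\mathbb R_{\geq0}^2$ be the Newton polyhedron of $I$. Then $\eh(I)/4!$ is the volume of the complement of $\Gamma$ \cite{KK}. For $w\in\sigma$, let $\Gamma_w\subseteq\mathbb R^2_{\geq0}$ be the slice of $\Gamma$ over $w$, and let $r(w)$ be the square root of the area of its complement.

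The Brunn--Minkowski inequality for coconvex bodies \cite{KT} states that, for closed convex subsets of the quadrant with bounded complement, the square root of the area of the complement is convex under Minkowski combinations. Since $\Gamma$ is convex, it follows that $r$ is convex. It also has bounded support. Define
\[
\phi(\tau)=\Bigl(\int_0^1r(\tau,m\tau\xi)^2\,d\xi\Bigr)^{1/2}.
\]
The triangle inequality in $L^2$ shows that $\phi$ is a profile, and
\[
\frac{\eh(I)}{4!}=\int_\sigma r^2=m\int_0^\infty\tau\phi(\tau)^2\,d\tau.
\]

For a monomial $w$ of $B$, let $\nu(w)$ be the number of monomials $wt_1^{a}t_2^{b}$ outside $I$. The unit squares with these points $(a,b)$ as lower left corners cover the complement of $\Gamma_w$, so $\nu(w)\geq r(w)^2$. A convex function $f$ on $[0,1]$ satisfies the trapezoid inequality
\begin{equation}\label{eq.trapezoid}
n\int_0^1f\leq\frac{f(0)+f(1)}2+\sum_{i=1}^{n-1}f(i/n)\qquad(n\geq1).
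\end{equation}
For $j\geq1$, take $f(\xi)=r(j,mj\xi)^2$ and add the cases $n=mj$ and $n=1$. This gives $\sum_{\deg w=j}\nu(w)\geq(mj+1)\phi(j)^2$, which also holds for $j=0$. Summing over $j$, we obtain $\rho(I)\leq\rho_B(\phi)$.

Now let $B=E_m$. Each of its $m$ components $K[x_i,x_{i+1}]$ is a copy of $V_1$, and the image of $I$ on it gives a profile $\phi_i$ as above. Then $\phi=(\frac1m\sum_i\phi_i^2)^{1/2}$ is a profile, and $\eh(I)/4!=m\int\tau\phi^2$ by the associativity formula. For $j\geq1$, the pure powers $x_i^j$ lie on two components and the other monomials of degree $j$ lie on one. Adding \eqref{eq.trapezoid} with $n=j$ over all components therefore gives $\sum_{\deg w=j}\nu(w)\geq mj\,\phi(j)^2$. Also $\nu(1)\geq\phi(0)^2$. Again $\rho(I)\leq\rho_B(\phi)$.
\end{proof}

We estimate $\rho_B$ by a weighted inequality, as in the Schur test.

\begin{lemma}\label{lem.weights}
For a profile $\phi$ and positive numbers $q_0,q_1,\dots$ we have
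\[
\int_0^\infty\tau\phi^2\leq\frac{q_0+q_1}{12q_0}\phi(0)^2+\sum_{j\geq1}\Bigl(\frac{2j}3+\frac{(2j+1)q_{j+1}+(2j-1)q_{j-1}}{12q_j}\Bigr)\phi(j)^2.
\]
Equality holds if $\phi(j)=q_j$ for all $j$ and $\phi$ is linear between consecutive integers.
\end{lemma}
\begin{proof}
Put $a=\phi(j)$ and $b=\phi(j+1)$. Bounding $\phi$ by its linear interpolation gives
\[
\int_j^{j+1}\tau\phi^2\leq\Bigl(\frac j3+\frac1{12}\Bigr)a^2+\frac{2j+1}6ab+\Bigl(\frac j3+\frac14\Bigr)b^2.
\]
Use $2ab\leq(q_{j+1}/q_j)a^2+(q_j/q_{j+1})b^2$ and sum over $j$. In the stated case both steps are equalities.
\end{proof}

\begin{theorem}\label{thm.localize}
Let $R$ be the localization of $V_7[t]$ at its homogeneous maximal ideal, and let $\p=(V_7)_+R$. Then $R$ is semistable and $R_\p$ is not.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem.weights} with $q_0=2$ and $q_j=1$ for $j\geq1$. For every profile,
\[
7\int_0^\infty\tau\phi^2\leq\frac78\phi(0)^2+\frac{91}{12}\phi(1)^2+\sum_{j\geq2}7j\,\phi(j)^2\leq\sum_{j\geq0}(7j+1)\phi(j)^2.
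\]
By Proposition~\ref{prop.profile}, $\eh_1(R)=\eh_2(V_7)=1$. On the other hand, $R_\p$ is the local ring at the vertex of $V_7\otimes_KK(t)$, which has dimension two and multiplicity seven. Testing with the maximal ideal of $R_\p[[t_1]]$ gives $\eh_1(R_\p)\geq7/3!>1$.
\end{proof}

The same computation shows that $V_7$ is lim-stable but not semistable.

For the last result we use a theorem of Schneider \cite{Schneider}. It states that if the elliptic curve $Y^2=4X^3-g_2X-g_3$ has algebraic coefficients, $\omega=\oint dX/Y$ is a nonzero period, and $\eta=-\oint X\,dX/Y$ is the corresponding quasi-period, then $\eta/\omega$ is transcendental.

\begin{theorem}\label{thm.transcendental}
Let $m\geq7$. Then $\eh_2(E_m)$ is transcendental. Moreover, in every characteristic there is a cone $B$ over an elliptic normal curve of degree $m$, over some algebraically closed field, with $\eh_2(B)=\eh_2(E_m)$.
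\end{theorem}
\begin{proof}
For $0<\theta<1$ put $x=(\theta+\theta^{-1})/2$, and define
\[
q_j=\int_0^\theta\frac{u^j\,du}{y},\qquad y=\sqrt{u^3-2xu^2+u}=\sqrt{u(\theta-u)(\theta^{-1}-u)}.
\]
These are the moments of a positive measure on $(0,\theta)$, so the sequence is positive, convex, and decays exponentially. Its piecewise linear interpolation is a profile. For $j\geq1$ the function $u^{j-1}y$ vanishes at both endpoints, and integrating its derivative gives
\[
(2j+1)q_{j+1}+(2j-1)q_{j-1}=4xjq_j.
\]
Lemma~\ref{lem.weights} thus reads
\begin{equation}\label{eq.ground}
m\int_0^\infty\tau\phi^2\leq\frac m{12}\Bigl(1+\frac{q_1}{q_0}\Bigr)\phi(0)^2+\frac{2+x}3\sum_{j\geq1}mj\,\phi(j)^2,
\end{equation}
with equality for the profile interpolating the $q_j$.

We claim that $\theta$ can be chosen so that
\begin{equation}\label{eq.balance}
\frac m{12}\Bigl(1+\frac{q_1}{q_0}\Bigr)=\frac{2+x}3.
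\end{equation}
The substitution $u=\theta v$ gives
\[
q_j=\theta^{j+1/2}\int_0^1\frac{v^j\,dv}{\sqrt{v(1-v)(1-\theta^2v)}},
\]
so both sides of \eqref{eq.balance} are continuous in $\theta$. As $\theta\to1$ these integrals diverge, while their parts away from $v=1$ stay bounded. Hence $q_1/q_0\to1$, and the two sides tend to $m/6>1$ and $1$ respectively. As $\theta\to0$ the left side is bounded and the right side tends to infinity. This proves the claim.

For such a $\theta$, Proposition~\ref{prop.profile} and \eqref{eq.ground} give
\[
\eh_2(E_m)=\frac{2+x}3.
\]
Suppose that $x$ is algebraic. The substitution $X=u-2x/3$, $Y=2y$ puts the elliptic curve $y^2=u^3-2xu^2+u$ in Weierstrass form with algebraic coefficients. The loop around $[0,\theta]$ has period $\omega=q_0$ and quasi-period $\eta=\frac{2x}3q_0-q_1$. By Schneider's theorem $q_1/q_0$ is transcendental, which contradicts \eqref{eq.balance}. So $\eh_2(E_m)$ is transcendental.

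Finally, let $K$ be algebraically closed and $A=K[[\pi]]$. Let $\mathcal C$ be the minimal regular model over $A$ of the Tate curve with parameter $\pi^m$. Its special fibre $C_0$ is a cycle of $m$ projective lines. Choose a section through a smooth point of each line, and let $\mathcal L$ be the ample line bundle defined by their sum. The dualizing sheaf of $C_0$ is trivial, so $H^1(C_0,\mathcal L^j|_{C_0})=0$ for $j\geq1$. Hence the finitely generated $A$-algebra $S=\bigoplus_{j\geq0}H^0(\mathcal C,\mathcal L^j)$ has as its fibres the section rings of the fibres of $\mathcal C$.

For each node of $C_0$ there is a section of $\mathcal L|_{C_0}$ that is nonzero at that node and vanishes at the others. These sections embed $E_m$ in $S/\pi S$, and the two rings are equal because their Hilbert functions agree. The geometric generic fibre $B$ of $S$ is the cone over an elliptic normal curve of degree $m$, and it has the same Hilbert function as $E_m$. Theorem~\ref{thm.family} gives $\eh_2(B)\leq\eh_2(E_m)$. Lemma~\ref{lem.lower} and Proposition~\ref{prop.profile} give the opposite inequality.
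\end{proof}

The cone $B$ is a normal Gorenstein domain. The local ring of $B[t_1,t_2]$ at its homogeneous maximal ideal is therefore the ring required in Theorem C(2).

\end{document}
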